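\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{notation}[theorem]{\sc Notation}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\HM}{{}^{H}\mathfrak{M}}
\newcommand{\HMH}{{}^{H}\mathfrak{M}^{H}}
\newcommand{\Hopf}{{}^{H}\mathfrak{M}_{H}^{H}}
\newcommand{\HH}{H\widehat{\otimes}H}
\newcommand{\he}{\widehat{\epsilon}_{H}}

\allowdisplaybreaks

\begin{document}
\title[A short proof of the structure theorem]{A short proof of the structure theorem for dual quasi-bialgebras with a preantipode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05}

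\begin{abstract}
Ardizzoni and Pavarin proved that a dual quasi-bialgebra $H$ satisfies the
structure theorem for right dual quasi-Hopf $H$-bicomodules exactly when it
has a preantipode. We give a short proof that involves no computation with
the $3$-cocycle identity. One application of the associativity of the action
shows that every such bicomodule is generated by its coinvariants. Applied to
the kernel of the counit, this fact already yields the structure theorem.
\end{abstract}

\keywords{Dual quasi-bialgebras, preantipode, structure theorem, coinvariants}
\maketitle
\tableofcontents

\pagestyle{headings}

\section{Introduction}

A bialgebra $H$ over a field has an antipode precisely when the action map
$\epsilon_M:M^{coH}\otimes H\to M$ is bijective for every Hopf module $M$.
This bijectivity is the structure theorem for Hopf modules, which goes back to
Larson and Sweedler \cite{LS}. The usual proof writes down a candidate for the
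inverse of $\epsilon_M$ and computes the two composites.

Hausser and Nill \cite{HN} extended the structure theorem to Drinfeld's
quasi-Hopf algebras \cite{Dr}. For a dual quasi-bialgebra $H$, Hopf modules
are replaced by the category $\Hopf$ of right dual quasi-Hopf $H$-bicomodules.
Schauenburg \cite[Theorem 2.6]{Sch} showed that the structure theorem then
amounts to the rigidity of the category of finite-dimensional comodules, which
is weaker than the existence of an antipode. Ardizzoni and Pavarin
\cite[Theorem 3.9]{AP} found the corresponding condition on $H$ itself. They
proved that the structure theorem, the bijectivity of $\epsilon_M$ for one
particular object $M=\HH$, and the existence of a map $S:H\to H$ called a
preantipode are all equivalent. Our aim is to simplify the proof of their
result.

The proof in \cite{AP} follows the classical pattern, but the two composites
are far from equally easy. The one giving the surjectivity of $\epsilon_M$
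takes a few lines. The one giving its injectivity is a chain of nine
equalities, with up to three reassociators at a time, and depends on a
rearrangement of the $3$-cocycle identity \cite[Lemma 3.8]{AP}. Saracco's
proof of the analogous theorem for quasi-bialgebras contains a computation of
the same kind \cite[Section 3.1]{Sa1}. There is also a categorical route.
Schauenburg's argument uses the monoidal structure of $\Hopf$, dual objects,
and presentations by equalizers and coequalizers, and a preantipode can be
obtained from rigidity by Tannaka reconstruction \cite{Sa2}. For ordinary
bialgebras, a proof of the structure theorem through lax module functors is
given in \cite{SZ}.

We observe that the second composite need not be computed. The kernel of
$\epsilon_M$ is again an object of $\Hopf$, and it has no nonzero
coinvariants. Hence it vanishes as soon as surjectivity is known for
\emph{all} objects (Lemma \ref{lem:kernel}). Surjectivity, in turn, is the
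associativity of the action evaluated at a single element (Lemma
\ref{lem:onto}). This removes the cocycle computation, together with the
auxiliary criterion \cite[Proposition 3.3]{AP}, and requires none of the
categorical tools just mentioned. For the converse, we read the three axioms
of a preantipode off one bicomodule map (Lemma \ref{lem:S}). These three
lemmas make up the whole proof of Theorem \ref{thm:main}. The identities that
are checked by hand in \cite{AP} become consequences of the theorem (Corollary
\ref{cor:tau}), and the proof also shows that two axioms suffice to define a
preantipode (Corollary \ref{cor:two}).

The map $\tau$ of Lemma \ref{lem:onto} and the identity it satisfies come from
\cite[Lemma 3.8]{AP}; this map is the counterpart of a projection used in
\cite{HN}. Lemma \ref{lem:S} is a condensed form of \cite[3.5]{AP}. Both are
proved in full below. Deducing bijectivity from generation by invariants is a
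familiar device in descent theory (compare the proof of Galois descent in
\cite{Ra}). Our contribution is to notice that it disposes of the hard step of
the present theorem.

\section{Preliminaries}

This section sets up the objects that occur in the statement of the theorem.

\begin{notation}
We work over a field $\Bbbk$, and $\otimes$ means $\otimes_{\Bbbk}$.
Comultiplications, left coactions and right coactions are written
$\Delta(h)=h_1\otimes h_2$, $\rho^l(m)=m_{-1}\otimes m_0$ and
$\rho^r(m)=m_0\otimes m_1$, with summation understood. We abbreviate
$\omega(h\otimes k\otimes l)$ to $\omega(h,k,l)$.
\end{notation}

\begin{definition}
A \emph{dual quasi-bialgebra} is a coassociative coalgebra
$(H,\Delta,\varepsilon)$ with a grouplike element $1$, a coalgebra map
$\mu:H\otimes H\to H$, $h\otimes k\mapsto hk$, and a convolution invertible
form $\omega:H^{\otimes3}\to\Bbbk$ such that, for all $h,k,l,p\in H$,
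\begin{gather*}
1h=h=h1,\qquad
h_1(k_1l_1)\,\omega(h_2,k_2,l_2)=\omega(h_1,k_1,l_1)\,(h_2k_2)l_2,\\
\omega(1,h,k)=\omega(h,1,k)=\omega(h,k,1)=\varepsilon(h)\varepsilon(k),\\
\omega(h_1,k_1,l_1p_1)\,\omega(h_2k_2,l_2,p_2)
=\omega(k_1,l_1,p_1)\,\omega(h_1,k_2l_2,p_2)\,\omega(h_2,k_3,l_3).
\end{gather*}
The last equation is the \emph{$3$-cocycle identity}.
\end{definition}

From now on $H$ is a dual quasi-bialgebra of arbitrary dimension.

\subsection{Dual quasi-Hopf bicomodules}

The category $\HMH$ of $H$-bicomodules is monoidal, with diagonal coactions on
tensor products and associativity constraint
\begin{equation*}
a((u\otimes v)\otimes w)=\omega^{-1}(u_{-1},v_{-1},w_{-1})\,
u_0\otimes(v_0\otimes w_0)\,\omega(u_1,v_1,w_1),
\end{equation*}
and $H$ is an algebra in it; see \cite[Section 2]{Sch}. The right $H$-modules
in $\HMH$ form the category $\Hopf$ of \emph{right dual quasi-Hopf
$H$-bicomodules}. Thus an object of $\Hopf$ is a bicomodule $M$ with a linear
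map $M\otimes H\to M$, $m\otimes h\mapsto mh$, such that $m1=m$ and
\begin{gather}
\rho^l(mh)=m_{-1}h_1\otimes m_0h_2,\qquad
\rho^r(mh)=m_0h_1\otimes m_1h_2,\label{eq:colin}\\
\omega(m_{-1},h_1,k_1)\,(m_0h_2)k_2=m_0(h_1k_1)\,\omega(m_1,h_2,k_2).
\label{eq:ass}
\end{gather}
Morphisms are the bicolinear maps that preserve the action. Since $\Bbbk$ is a
field, the kernel of a morphism is a subbicomodule. It is stable under the
action, so it is again an object of $\Hopf$.

As in any monoidal category, each object $N$ of $\HMH$ generates a free module
$N\otimes H\in\Hopf$, with action $(N\otimes\mu)\circ a$. We need two cases.
A left comodule $V\in\HM$, with the trivial right coaction, gives
$F(V):=V\otimes H$, where
\begin{equation}\label{eq:F}
\begin{gathered}
\rho^l(v\otimes h)=v_{-1}h_1\otimes(v_0\otimes h_2),\qquad
\rho^r(v\otimes h)=(v\otimes h_1)\otimes h_2,\\
(v\otimes h)k=\omega^{-1}(v_{-1},h_1,k_1)\,v_0\otimes h_2k_2.
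\end{gathered}
\end{equation}
The right comodule $H$, with the trivial left coaction, gives
$\HH:=H\otimes H$, where
\begin{equation}\label{eq:HH}
\begin{gathered}
\rho^l(x\otimes y)=y_1\otimes(x\otimes y_2),\qquad
\rho^r(x\otimes y)=(x_1\otimes y_1)\otimes x_2y_2,\\
(x\otimes y)z=x_1\otimes y_1z_1\,\omega(x_2,y_2,z_2).
\end{gathered}
\end{equation}

\subsection{The adjunction $(F,G)$}

In any bicomodule $M$ the two coactions commute, so the space of coinvariants
$M^{coH}:=\{m\in M\mid\rho^r(m)=m\otimes1\}$ is a left subcomodule. This
defines a functor $G:\Hopf\to\HM$, $G(M):=M^{coH}$. It is right adjoint to
$F$, with unit and counit
\begin{equation*}
\eta_V:V\to F(V)^{coH},\ v\mapsto v\otimes1,\qquad
\epsilon_M:F(M^{coH})\to M,\ x\otimes h\mapsto xh.
\end{equation*}
Indeed, $\eta_V$ is clearly left colinear, and $\epsilon_M$ is bicolinear by
\eqref{eq:colin}. It preserves the action because, for $x\in M^{coH}$,
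equation \eqref{eq:ass} is equivalent to
$(xh)k=\omega^{-1}(x_{-1},h_1,k_1)\,x_0(h_2k_2)$. The triangle identities are
$x1=x$ and $(v\otimes1)h=v\otimes h$.

Applying $V\otimes\varepsilon\otimes H$ to the equation $\rho^r(t)=t\otimes1$
for $t\in F(V)$, we find
\begin{equation}\label{eq:unit}
F(V)^{coH}=V\otimes1.
\end{equation}
So $\eta_V$ is always bijective, and $(F,G)$ is an equivalence exactly when
every $\epsilon_M$ is bijective. We put $\he:=\epsilon_{\HH}$.

\section{Preantipodes and the structure theorem}

We prove three independent lemmas and combine them in Theorem \ref{thm:main}.

\begin{definition}\cite[Definition 3.6]{AP}
A \emph{preantipode} for $H$ is a linear map $S:H\to H$ such that, for all
$x\in H$,
\begin{align}
S(x_2)_1\otimes x_1S(x_2)_2&=S(x)\otimes1,\label{eq:S1}\\
S(x_1)_1x_2\otimes S(x_1)_2&=1\otimes S(x),\label{eq:S2}\\
\omega(x_1,S(x_2),x_3)&=\varepsilon(x).\label{eq:S3}
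\end{align}
\end{definition}

\begin{lemma}\label{lem:kernel}
If $\epsilon_M$ is surjective for every $M\in\Hopf$, then $\epsilon_M$ is
bijective for every $M\in\Hopf$.
\end{lemma}

\begin{proof}
Let $K:=\ker\epsilon_M\in\Hopf$. By \eqref{eq:unit}, a coinvariant element of
$K$ has the form $x\otimes1$ with $x\in M^{coH}$, and then
$x=\epsilon_M(x\otimes1)=0$. Thus $K^{coH}=0$. Since
$\epsilon_K:K^{coH}\otimes H\to K$ is surjective, $K=0$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $S$ be a preantipode and $M\in\Hopf$. For $m\in M$, the element
\begin{equation*}
\tau(m):=\omega(m_{-1},S(m_1)_1,m_2)\,m_0S(m_1)_2
\end{equation*}
is coinvariant, and $\tau(m_0)m_1=m$. In particular $\epsilon_M$ is
surjective.
\end{lemma}

\begin{proof}
For every $n\in M$, the tensor $S(n_1)_1\otimes n_0S(n_1)_2$ lies in
$H\otimes M^{coH}$, because $H\otimes\rho^r$ sends it to
\begin{equation*}
S(n_2)_1\otimes n_0S(n_2)_2\otimes n_1S(n_2)_3
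\overset{\eqref{eq:S1}}{=}S(n_1)_1\otimes n_0S(n_1)_2\otimes1.
\end{equation*}
Hence $\tau(m)\in M^{coH}$. Now evaluate \eqref{eq:ass} at
$m_0\otimes S(m_1)\otimes m_2\in M\otimes H\otimes H$. The left-hand side is
$\tau(m_0)m_1$, and the right-hand side is
\begin{equation*}
m_0\bigl(S(m_2)_1m_3\bigr)\,\omega(m_1,S(m_2)_2,m_4)
\overset{\eqref{eq:S2}}{=}m_0\,\omega(m_1,S(m_2),m_3)
\overset{\eqref{eq:S3}}{=}m.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:S}
If $\he$ is bijective, then
$S(x):=(\varepsilon\otimes H\otimes\varepsilon)\,\he^{\,-1}(x\otimes1)$
defines a preantipode.
\end{lemma}

\begin{proof}
Put $C:=(\HH)^{coH}$ and
$\sigma(x):=\he^{\,-1}(x\otimes1)\in C\otimes H\subseteq H^{\otimes3}$.
Comultiplication of the first tensor factor is a further left coaction on
$\HH$. It commutes with $\rho^r$, so it restricts to $C$ and gives a coaction
on $C\otimes H$. By \eqref{eq:HH}, both $\he$ and $x\mapsto x\otimes1$ are
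colinear for this coaction. They are also right colinear. The same then holds
for $\sigma$, that is,
\begin{equation*}
(\Delta\otimes H\otimes\Delta)\,\sigma(x)=x_1\otimes\sigma(x_2)\otimes x_3 .
\end{equation*}
Applying $\varepsilon$ to the second and fourth of the five factors gives
\begin{equation*}
\sigma(x)=x_1\otimes S(x_2)\otimes x_3 .
\end{equation*}
Each axiom now expresses one property of $\sigma$.

Since $\sigma(x)\in C\otimes H$, we have $x_1\otimes S(x_2)\in C$. Applying
$\varepsilon$ to the first factor of
$\rho^r(x_1\otimes S(x_2))=x_1\otimes S(x_2)\otimes1$ gives \eqref{eq:S1}.

Since $\rho^l(x\otimes1)=1\otimes(x\otimes1)$, we have
$\rho^l\sigma(x)=1\otimes\sigma(x)$ in $H\otimes F(C)$. By \eqref{eq:F} and
\eqref{eq:HH}, applying $H\otimes\varepsilon\otimes H\otimes\varepsilon$ to
this equation gives \eqref{eq:S2}.

Finally, $(\varepsilon\otimes\varepsilon)\he$ is the restriction of $\omega$
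to $C\otimes H$, by \eqref{eq:HH}. So applying
$\varepsilon\otimes\varepsilon$ to $\he\sigma(x)=x\otimes1$ gives
\eqref{eq:S3}.
\end{proof}

The equivalence of the first three conditions below is \cite[Theorem 3.9]{AP}.

\begin{theorem}\label{thm:main}
Let $H$ be a dual quasi-bialgebra. These conditions are equivalent.
\begin{enumerate}
\item[$(i)$] The adjunction $(F,G)$ is an equivalence between $\HM$ and
$\Hopf$.
\item[$(ii)$] The map $\he$ is bijective.
\item[$(iii)$] $H$ has a preantipode.
\item[$(iv)$] Every $M\in\Hopf$ is generated by its coinvariants, that is,
$\epsilon_M$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ The map $\he$ is a component of the counit.

$(ii)\Rightarrow(iii)$ This is Lemma \ref{lem:S}.

$(iii)\Rightarrow(iv)$ This is Lemma \ref{lem:onto}.

$(iv)\Rightarrow(i)$ The counit is bijective by Lemma \ref{lem:kernel}, and
the unit by \eqref{eq:unit}.
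\end{proof}

\begin{remark}
The $3$-cocycle identity has entered only through the monoidal structure of
$\HMH$, which makes $F(V)$ and $\HH$ objects of $\Hopf$ and is needed to state
the theorem at all. The kernel in Lemma \ref{lem:kernel} inherits
\eqref{eq:ass} from $F(M^{coH})$, and this takes the place of the explicit
cocycle computation.
\end{remark}

The proof is complete. We close with two by-products and an example. The first
by-product recovers the explicit inverse of the counit and all the identities
of \cite[Proposition 3.3 and Lemma 3.8]{AP}.

\begin{corollary}\label{cor:tau}
Let $S$ be a preantipode and $M\in\Hopf$. Then
$\epsilon_M^{-1}(m)=\tau(m_0)\otimes m_1$. Moreover, for all $x\in M^{coH}$,
$m\in M$ and $h\in H$,
\begin{gather*}
\tau(xh)=x\varepsilon(h),\qquad
\tau(mh)=\omega^{-1}(\tau(m_0)_{-1},m_1,h)\,\tau(m_0)_0,\\
m_{-1}\otimes\tau(m_0)=\tau(m_0)_{-1}m_1\otimes\tau(m_0)_0 .
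\end{gather*}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:onto}, $m\mapsto\tau(m_0)\otimes m_1$ is a section of the
bijection $\epsilon_M$, hence its inverse. The three identities follow by
applying $\varepsilon$ to the last tensor factor of
$\epsilon_M^{-1}(xh)=x\otimes h$, of
$\epsilon_M^{-1}(mh)=\epsilon_M^{-1}(m)h$, and of
$m_{-1}\otimes\epsilon_M^{-1}(m_0)=\rho^l\epsilon_M^{-1}(m)$.
\end{proof}

The uniqueness assertion in the next result is known, see
\cite[Section 1]{Sa2}.

\begin{corollary}\label{cor:two}
A linear map $S:H\to H$ is a preantipode if and only if it satisfies
\eqref{eq:S1} and
\begin{equation}\label{eq:S4}
S(x_2)_1x_3\,\omega(x_1,S(x_2)_2,x_4)=\varepsilon(x)1
\qquad\text{for all }x\in H.
\end{equation}
There is at most one such map.
\end{corollary}

\begin{proof}
Equations \eqref{eq:S2} and \eqref{eq:S3} imply \eqref{eq:S4}. Conversely,
assume \eqref{eq:S1} and \eqref{eq:S4}. These are all that the proof of Lemma
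\ref{lem:onto} needs, so $\he$ is bijective by Lemma \ref{lem:kernel}. The
element $x_1\otimes S(x_2)\otimes x_3$ lies in $(\HH)^{coH}\otimes H$ by
\eqref{eq:S1}, and $\he$ sends it to
\begin{equation*}
x_1\otimes S(x_3)_1x_4\,\omega(x_2,S(x_3)_2,x_5)
\overset{\eqref{eq:S4}}{=}x\otimes1 .
\end{equation*}
Therefore $S$ coincides with the preantipode constructed in Lemma \ref{lem:S}.
\end{proof}

\begin{example}
In Lemma \ref{lem:kernel} the hypothesis cannot be restricted to the single
object $M$ under consideration. Take the bialgebra $H=\Bbbk[t]$, with $t$
grouplike and $\omega$ trivial. The ideal $tH$ is a subobject of $H$ in
$\Hopf$, and the quotient $M:=H/tH$ is one-dimensional with trivial coactions.
The counit $\epsilon_M$ is the projection $H\to H/tH$, which is surjective but
not injective. Its kernel $tH$ has no nonzero coinvariants, so condition
$(iv)$ fails at this kernel.
\end{example}

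\end{document}
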